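\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\size}[1]{\left\vert #1 \right\vert}
\newcommand{\capt}{\mathrm{capt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\begin{document}

\title{A short proof of the tight bound on the length of a game of Cops and Robbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the game of Cops and Robbers, the \emph{cop number} of a graph is the size of the smallest team of cops that can always catch a robber on it, and the \emph{capture time} is the number of rounds such a team needs against the best defense. Kinnersley and, independently, Brandt, Emek, Uitto, and Wattenhofer proved that for fixed $k \ge 2$, the largest capture time among $n$-vertex graphs with cop number $k$ has order $n^{k+1}$. We give a short, self-contained proof that uses one explicit graph and no auxiliary games. For every $k \ge 2$ and every sufficiently large $n$, it yields an $n$-vertex graph with cop number $k$ and capture time at least $\left(\frac{n}{30k}\right)^{k+1}$.
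\end{abstract}

\maketitle

\section{Introduction}

The game of \emph{Cops and Robbers} is played on a finite graph $G$ by $k$ cops and one robber, all in full view of one another. First the cops select vertices, not necessarily distinct, and then the robber selects one. Play continues in \emph{rounds}. In each round, every cop crosses at most one edge, and then the robber crosses at most one edge. The cops win by \emph{capturing} the robber, which happens when one of them shares his vertex.

The \emph{cop number} $c(G)$ is the least number of cops who can force a capture. The one-cop game is due to Quilliot~\cite{Qui78} and to Nowakowski and Winkler~\cite{NW83}, and the cop number to Aigner and Fromme~\cite{AF84}; the book~\cite{BN11} surveys the subject. Our concern is the \emph{capture time} $\capt(G)$, the least $T$ such that $c(G)$ cops can force a capture by round $T$.

Bonato, Golovach, Hahn, and Kratochv\'{i}l~\cite{BGHK09} began the study of this parameter. By their work and that of Gaven\v{c}iak~\cite{Gav10}, its maximum over $n$-vertex graphs with cop number $1$ is $n-4$ once $n \ge 7$. For cop number $k$, counting positions gives the bound $O(n^{k+1})$ (see~\cite{BI93}). Kinnersley~\cite{Kin18} and Brandt, Emek, Uitto, and Wattenhofer~\cite{BEUW20} independently showed that this order of growth is attained for every $k \ge 2$. Both proofs are long. Kinnersley builds a slow instance of a variant game, played on a directed graph with ``protected'' edges. He then simulates it on an undirected graph with protected edges, and finally removes the protection by a reduction of Mamino~\cite{Mam13}. The outcome is a lower bound of $\left(\frac{n}{40k^4}\right)^{k+1}$ for infinitely many $n$.

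In this paper we prove the theorem entirely within the ordinary game. We define one graph, prove one counting lemma about it, and give one strategy for each side. The only outside facts needed are the Chinese Remainder Theorem and Bertrand's postulate. We obtain the bound $\left(\frac{n}{30k}\right)^{k+1}$ for all large $n$, but the contribution is the shorter argument; we claim no improvement on the estimates of~\cite{BEUW20}.

Most of the ingredients have been used before. From~\cite{Kin18} we take the cyclic tracks of coprime lengths, the three phases kept in step by overlapping intervals, a final step that each cop must help to block, and a two-cop trap for a robber who enters the cops' territory. A region in which the robber can restart the game goes back to Goldstein and Reingold~\cite{GR95}, and both~\cite{Kin18} and~\cite{BEUW20} control the cops by making them guard the entrances to such a region. Ours is a piece of the $C_4$-free polarity graph (see~\cite{ERS66}). The robber's use of it rests on the neighbor-counting idea of~\cite{AF84}, and projective planes play a similar role in~\cite{Mam13}.

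The savings come from two observations. First, direction need not be simulated. The players' positions encode the reading of a cyclic clock, and the cops may be allowed to turn it either way, provided that the robber can set it far from the moment of capture. (Harmless backward moves also appear in~\cite{Mam13}.) Second, protection need not be simulated. A single count, in which a cop on a track is worth three and any other cop at most two, both confines the cops to their tracks and synchronizes them.

Section~\ref{sec:prelim} contains the upper bound and an outline of the lower bound. We build the graph in Section~\ref{sec:construction} and analyze it in Section~\ref{sec:main}. In Section~\ref{sec:directed} we note that the same graph handles one cop in the directed setting.

Following~\cite{Kin18}, a cop \emph{defends} the vertices in the closed neighborhood of her position. Thus the robber is sure to survive the next cop turn exactly when his vertex is undefended. For an integer $t$, we write $\overline{t}$ for the element of $\{0,1,2\}$ congruent to $t$ modulo $3$.

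\section{Preliminaries and Overview}\label{sec:prelim}

Our goal is the following statement.

\begin{restated}
Fix $k \ge 2$. For every sufficiently large $n$, some connected $n$-vertex graph $G$ satisfies $c(G)=k$ and $\capt(G) \ge \left(\frac{n}{30k}\right)^{k+1}$. Hence the maximum of $\capt(G)$ over $n$-vertex graphs with $c(G)=k$ is $\Theta(n^{k+1})$.
\end{restated}

The upper bound is standard.

\begin{prop}\label{prop:upper}
Every $n$-vertex graph $G$ with $c(G)=k$ satisfies $\capt(G) \le n^{k+1}$.
\end{prop}
\begin{proof}
There are $n^{k+1}$ placements of the players. Let $A_j$ be the set of those from which the cops, moving first, can force a capture within $j$ rounds. Then $A_j \subseteq A_{j+1}$, and $A_{j+1}$ is obtained from $A_j$ by a rule that does not depend on $j$. So the sequence is constant after its first repetition, and every placement from which the cops can win lies in $A_{n^{k+1}}$.
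\end{proof}

For the lower bound, each of the $k+1$ players receives a cyclic track. In normal play, all of them stand at position $t$ on their tracks, for one integer $t$. The track lengths are three times pairwise coprime numbers, so the positions repeat with a period $L$ of order $n^{k+1}$. The cops can change $t$ by one in each round, the robber has to follow, and he is caught when $t$ becomes a multiple of $L$.

If the cops break formation, the robber steps into a \emph{refuge}. They can drive him out only by getting back into formation. He then rejoins his track wherever he likes, subject to agreeing with the cops modulo $3$, and he uses this freedom to put $t$ between $L/3$ and $2L/3$. The cops therefore always have at least $L/3$ rounds of work to do.

\section{Modeling a Clock with an Undirected Graph}\label{sec:construction}

Let $k \ge 1$, let $q > 3k+3$ be prime, and let $p_0, \dots, p_k \ge 6$ be pairwise coprime integers. Put
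\[
P = 3p_0p_1\cdots p_{k-1} \qquad\text{and}\qquad L = Pp_k.
\]
The vertex set of $G$ is the disjoint union of the following sets.
\begin{itemize}
\item The \emph{cop tracks} $C_0, \dots, C_{k-1}$. The track $C_i$ has $3p_i$ vertices $c_{i,t}$, with $t$ read modulo $3p_i$.
\item The \emph{robber track} $R$. It has $3p_k$ \emph{layers} $R_t = \{r_{t,b} : 0 \le b < q\}$, with $t$ read modulo $3p_k$.
\item The \emph{refuge} $S = \{(x,y) : 0 \le x < 3k,\ 0 \le y < q\}$. The vertices with first coordinate $x$ form the \emph{column} $S_x$, and subscripts on columns are read modulo $3k$.
\item A nonempty set $W$, of any size.
\end{itemize}
We call $\overline{t}$ the \emph{phase} of $c_{i,t}$ and of $R_t$.

Each vertex of $S \cup R$ gets a \emph{label}. A vertex of $S$ is its own label. The vertex $r_{t,b}$ has label $(3k+\overline{t},\,b)$ if $R_t \ne R_0$, while $r_{0,b}$ has label $(3k+3,\,b)$. If $v$ has label $(a,b)$, then the \emph{line} of $v$ is
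\[
\ell(v) = \{(x,y) \in S : y + b \equiv ax \pmod q\}.
\]
A line has exactly one vertex in each column. Moreover, \emph{lines with different labels share at most one vertex}: labels have both coordinates in $\{0,\dots,q-1\}$, so for distinct labels $(a,b)$ and $(a',b')$, the congruence $(a-a')x \equiv b-b' \pmod q$ has at most one solution with $0 \le x < q$.

The edges of $G$ are as follows.
\begin{enumerate}
\item[(E1)] Join $c_{i,t}$ to $c_{i,t+1}$, and join all of $R_t$ to all of $R_{t+1}$.
\item[(E2)] Join each $v \in S \cup R$ to all of $\ell(v) \setminus \{v\}$.
\item[(E3)] Join $c_{i,t}$ to all of $S_j \cup S_{j+1} \cup S_{j+2}$, where $j = 3i+\overline{t}$.
\item[(E4)] Join $c_{i,t}$ to all of $R_s$ whenever $\overline{s} \ne \overline{t}$.
\item[(E5)] Join $c_{i,0}$ to $r_{0,b}$ whenever $b \equiv i \pmod k$.
\item[(E6)] Join each vertex of $W$ to every other vertex outside $S$.
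\end{enumerate}
For $u,v \in S$, the conditions $u \in \ell(v)$ and $v \in \ell(u)$ are the same congruence. Hence, for every $u \in S \cup R$, all neighbors of $u$ in $S$ lie on $\ell(u)$. Also, each vertex of $S$ has a neighbor in every layer of $R$, since we can solve $y+b \equiv ax$ for $b$. Together with (E6), this shows that $G$ is connected.

\section{Main Results}\label{sec:main}

For an integer $t$, we say that $k$ cops are in \emph{formation $t$} if they occupy $c_{0,t}, \dots, c_{k-1,t}$. Formations $t$ and $t'$ coincide exactly when $t \equiv t' \pmod P$. Cops in formation $t$ have the following three properties.
\begin{enumerate}
\item[(F1)] They defend all of $S \cup W$, and all of $R_s$ whenever $\overline{s} \ne \overline{t}$.
\item[(F2)] If $R_t \ne R_0$, then they defend no vertex of $R_t$.
\item[(F3)] They defend all of $R_t$ if and only if $L$ divides $t$.
\end{enumerate}
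Indeed, (F1) comes from (E3), (E4), and (E6). The only edges that can join these cops to $R_t$ are those of (E5), which gives (F2). Since $q \ge k$, those edges reach all of $R_t$ exactly when $R_t = R_0$ and $c_{i,t} = c_{i,0}$ for every $i$, which gives (F3).

We first show that the cops must be in formation to keep the robber out of the refuge.

\begin{lemma}\label{lem:formation}
Let $v \in S \cup R$. Suppose that at most $k$ cops defend all of $\ell(v)$, and that none of them stands on a vertex with the same label as $v$. Then there are exactly $k$ cops, and they are in formation.
\end{lemma}
\begin{proof}
The line $\ell(v)$ has $3k$ vertices, one per column. A cop in $W$ defends none of them. A cop on $u \in S \cup R$ defends at most two, namely $u$ itself and a common vertex of $\ell(u)$ and $\ell(v)$. A cop on a cop track defends exactly three. So there are $k$ cops, all on cop tracks, and their intervals $\{j,j+1,j+2\}$ from (E3) partition the integers modulo $3k$.

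In such a partition the starting points $j$ are spaced three apart, so they are $a, a+3, \dots, a+3(k-1)$ for some $a \in \{0,1,2\}$. As $j = 3i+\overline{t}$ records both track and phase, each track $C_i$ holds one cop, on a vertex of the form $c_{i,a+3z_i}$. By the Chinese Remainder Theorem, some $z$ satisfies $z \equiv z_i \pmod{p_i}$ for all $i<k$. The cops are in formation $a+3z$.
\end{proof}

This lemma tells the robber how to play.

\begin{lemma}\label{lem:robber}
The robber can evade fewer than $k$ cops forever, and he can evade $k$ cops for $L/3$ rounds.
\end{lemma}
\begin{proof}
The robber ends each turn on an undefended vertex of $S \cup R$. Whenever he ends a turn in $R$, he also remembers an integer $t$, his \emph{clock}, such that he is in $R_t$ and the cops are in formation $t$.

Suppose that he ends a turn on $v$ in this way. Then every vertex with the same label as $v$ is undefended. For $v \in S \cup R_0$, this holds because no other vertex has that label. For any other $v$, the cops are all on cop tracks, and the vertices sharing the label of $v$ have the same neighbors on those tracks as $v$ does. So after the cops move, none of them stands on a vertex with the label of $v$. The robber replies as follows.

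\smallskip
\emph{Case 1: the cops are not in formation.} He moves to an undefended vertex of $\ell(v)$, which exists by Lemma~\ref{lem:formation}.

\smallskip
\emph{Case 2: the cops are in formation and $v \in S$.} Since $L/3 \ge 2P$, the interval $[L/3, 2L/3)$ contains two integers that describe this formation and differ by $P$. As $3p_k$ does not divide $P$, one of the two, say $t$, has $R_t \ne R_0$. He sets his clock to $t$ and moves to his neighbor in $R_t$, which is undefended by (F2).

\smallskip
\emph{Case 3: the cops are in formation and $v \in R$.} Let $t$ be his clock, so that the cops have just moved from formation $t$. No edge joins two different cop tracks, so each cop has moved by $-1$, $0$, or $1$ along her own track. Their phases still agree, so all have moved by the same amount $\delta$. If $\delta = 0$, he stays where he is. Otherwise he sets his clock to $t+\delta$ and moves to an undefended vertex of $R_{t+\delta}$. By (E1) and (F3), this is possible unless $L$ divides $t+\delta$.

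\smallskip
To choose his starting vertex, he pretends to stand on a vertex of $S$ that holds no cop and applies Case 1 or Case 2.

Against fewer than $k$ cops, Case 1 always applies. Against $k$ cops, the strategy fails only when the clock reaches a multiple of $L$. Each time he enters $R$ the clock is set within $[L/3,2L/3)$, and while he stays in $R$ it changes by at most one per round. So the strategy cannot fail before his turn in round $L/3$.
\end{proof}

It remains to see that $k$ cops do win. This is the one place where a second cop is needed.

\begin{lemma}\label{lem:cops}
If $k \ge 2$, then $k$ cops can capture the robber on $G$.
\end{lemma}
\begin{proof}
Suppose first that the cops are in formation, it is their turn, and the robber is on a cop track $C_i$. The cop on $C_i$ takes at most one step to a vertex of $C_i$ with the robber's phase, where she defends all of his neighbors in $S$. Meanwhile another cop moves to $W$, where she defends every vertex outside $S$. The robber is captured by the next round. So, as long as the cops stay in formation, we may assume that the robber avoids the cop tracks, as well as all defended vertices.

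The cops start in formation $0$. By (F1), the robber starts in a layer $R_s$ with $\overline{s}=0$. Since $\gcd(P,3p_k)=3$, the Chinese Remainder Theorem gives an integer $t$ with $t \equiv 0 \pmod P$ and $t \equiv s \pmod{3p_k}$. Thus the cops are in formation $t$ and the robber is in $R_t$. The cops now advance to formation $t+1$. By (F1) they defend $S \cup W \cup R_{t-1} \cup R_t$, so the robber must advance to $R_{t+1}$. They repeat this until the index is a multiple of $L$, when (F3) leaves him no safe move.
\end{proof}

We finish by choosing the parameters.

\begin{theorem}\label{thm:main}
Fix $k \ge 2$. For every sufficiently large $n$, some connected $n$-vertex graph $G$ satisfies $c(G)=k$ and $\capt(G) \ge \left(\frac{n}{30k}\right)^{k+1}$. Hence the maximum of $\capt(G)$ over $n$-vertex graphs with $c(G)=k$ is $\Theta(n^{k+1})$.
\end{theorem}
\begin{proof}
Bertrand's postulate provides a prime $q$ with $3k+3 < q < 6k+6 \le 9k$. Put $m = \frac{n}{30k}$ and
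\[
p_i = \bigl(\lceil m/k! \rceil + i\bigr)\,k! + 1 \qquad (0 \le i \le k).
\]
These numbers are pairwise coprime. Indeed, a prime dividing both $p_i$ and $p_j$, where $i<j$, divides $(j-i)\,k!$ and so is at most $k$; but $p_i$ is congruent to $1$ modulo every such prime. We also have $m \le p_i \le m + O(1)$, where the constant depends only on $k$. The number of vertices outside $W$ is therefore
\[
3(p_0 + \dots + p_{k-1}) + 3qp_k + 3kq \;=\; 3(k+q)m + O(1) \;\le\; (30k-3)m + O(1).
\]
For large $n$ this is less than $n$ and every $p_i$ is at least $6$, so we can choose $W$ to make $\size{V(G)} = n$. Lemmas~\ref{lem:robber} and~\ref{lem:cops} give $c(G) = k$ and
\[
\capt(G) \ge L/3 = p_0p_1\cdots p_k \ge \left(\frac{n}{30k}\right)^{k+1}.
\]
Proposition~\ref{prop:upper} supplies the matching upper bound.
\end{proof}

\section{Directed Graphs}\label{sec:directed}

On a directed graph, a player may stay put or follow an edge forward. Kinnersley~\cite{Kin18} showed that a single cop may then need quadratic time, and Khatri et al.~\cite{KKK18} later gave a direct construction with quadratic capture time. Kinnersley's result also follows from our graph, because the second cop served only to keep the robber off the cop tracks, and one-way edges can do that instead.

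\begin{cor}[\cite{Kin18}]
Over strongly connected $n$-vertex directed graphs with cop number $1$, the largest capture time is $\Theta(n^2)$.
\end{cor}
\begin{proof}
The proof of Proposition~\ref{prop:upper} applies unchanged. For the lower bound, take $k=1$ and $q=7$, and choose $p_0$, $p_1$, and $W$ as in the proof of Theorem~\ref{thm:main}. Direct the edges between $C_0$ and $S \cup R$ away from $C_0$, and let all other edges run both ways. The two-way edges form a connected spanning subgraph, so the result is strongly connected.

The strategy of Lemma~\ref{lem:robber} uses only two-way edges, and the cop has gained no moves, so the robber survives for $p_0p_1 \ge (n/30)^2$ rounds. To win, the cop starts in $W$, which forces the robber to start in $S$, and then moves to $c_{0,0}$. The robber cannot enter $C_0$ from $S \cup R$, so by (F1) he must move to a layer of phase $0$. The chase in the proof of Lemma~\ref{lem:cops} now captures him.
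\end{proof}

\end{document}
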